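# Logics of quantified announcements are not axiomatisable

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been open whether arbitrary public announcement logic (APAL), group announcement logic (GAL) and coalition announcement logic (CAL) have finitary axiomatisations. We prove that they do not. With two agents, and without common knowledge, their satisfiability problems are $\Sigma^1_1$-complete, so their validities are not even arithmetical. The same holds when the quantifier ranges over positive formulas only. We also prove that quantification over Boolean announcements is undecidable, and that none of these five logics is axiomatisable over finite models.

## 1. Introduction

APAL [4] extends public announcement logic with a quantifier $\Box\varphi$, read "after every truthful announcement, $\varphi$". GAL [1] and CAL [2] quantify over announcements made by groups of agents. APAL$^+$ [12] and BAPAL [9] restrict the APAL quantifier to positive and to Boolean formulas, respectively. See [8] for a survey.

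### Previous results

- A finitary and an infinitary proof system for APAL were proposed in [4]. The infinitary system is sound and complete [5], but Kuijer showed that the finitary one is unsound [17]. The existence of finitary axiomatisations of APAL, GAL and CAL has since been open. Galimullin and Kuijer call it "one of the most pressing open problems in the area" [14].
- The best known lower bound for satisfiability in these logics is $\Pi^0_1$-hardness, due to French and van Ditmarsch [13] and Ågotnes, van Ditmarsch and French [3]. This is compatible with a finitary axiomatisation. With one agent the logics are decidable [3].
- Van Ditmarsch, French and Galimullin [10] showed that the three logics lack the finite model property. As they explain, this closed one route to non-axiomatisability and left the problem open.
- Galimullin and Kuijer [14] proved $\Sigma^1_1$-hardness for the extensions *with common knowledge*, using three agents. In the other direction, variants of APAL and GAL whose models remember deleted worlds are finitarily axiomatisable [6].
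- BAPAL has a finitary axiomatisation [9].

### New results

**Theorem 1.** *For any finite set of at least two agents, satisfiability in each of APAL, GAL, CAL and APAL$^+$ is $\Sigma^1_1$-complete. Hardness holds already for formulas of bounded modal depth without nested quantifiers. For APAL, $\Sigma^1_1$-completeness also holds with countably infinitely many agents.*

Validity is therefore $\Pi^1_1$-complete. **No proof system with a recursively enumerable (r.e.) set of theorems is sound and complete for any of these logics.** The failure of the finite model property also follows, since that property would make satisfiability r.e.

**Theorem 2.** *With at least two agents, satisfiability in BAPAL is $\Pi^0_1$-complete, and hence undecidable.*

**Theorem 3.** *For any finite set of at least two agents, and each of the five logics, the set of formulas valid on all finite models is not r.e.*

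These results contradict some earlier claims. APAL satisfiability is called co-r.e.-complete in [13]. Decidability of APAL$^+$ is asserted in the arXiv version of [12], with the proof deferred to a companion paper. Decidability of BAPAL is claimed in the preprint [11]; we do not attempt to locate the error there.

### Method

The key is a way to force reachability without common knowledge. Suppose that deleting all $o$-worlds changes the truth value of some formula at a world $x$. Then a *finite* path leads from $x$ to an $o$-world. For a quantifier-free formula, the length of that path is bounded by the modal depth. For a quantified formula there is no bound: one distant $o$-world can make every point of a chain definable, although the points are indistinguishable without it.

That announcements can destroy definability is the phenomenon behind Kuijer's counterexample [17, 6]. Using quantifiers to test indistinguishability, and using one agent to oversee a grid, are ideas from [13, 3, 10]. Like [14], we reduce from recurring tiling.

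## 2. Preliminaries

Fix a countably infinite set of atoms and a set $A$ of agents containing distinct $a,b$. Formulas are given by
$$\varphi::=p\mid\neg\varphi\mid\varphi\wedge\varphi\mid K_c\varphi\mid[!\varphi]\varphi\mid\Box\varphi .$$
The duals are $L_c$, $\langle!\varphi\rangle$ and $\Diamond$. A formula is *epistemic* if it has no announcements or quantifiers. It is *positive* if it is built from literals by $\wedge$, $\vee$ and the $K_c$.

A model $M$ has a set of worlds, an equivalence relation $\sim_c$ for each agent, and a valuation. $K_c$ is the box for $\sim_c$, and $M|\chi$ is the restriction of $M$ to the worlds satisfying $\chi$. Given a set $\mathcal A$ of epistemic formulas:

- $M,x\models[!\chi]\varphi$ iff $M,x\models\chi$ implies $M|\chi,x\models\varphi$;
- $M,x\models\Box\varphi$ iff $M,x\models[!\chi]\varphi$ for all $\chi\in\mathcal A$.

APAL, APAL$^+$ and BAPAL take $\mathcal A$ to be all epistemic, all positive and all Boolean formulas, respectively.

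For finite $A$, GAL has a quantifier for each $B\subseteq A$, ranging over the formulas $\bigwedge_{c\in B}K_c\chi_c$ with $\chi_c$ epistemic. The CAL quantifier for $B$ says that every true announcement of this form can be conjoined with a true announcement by $A\setminus B$ so that $\varphi$ holds afterwards. For $B=A$ the two quantifiers coincide.

Call $\mathcal A$ *adequate* if, up to logical equivalence, it contains either

- **(P)** all positive formulas, or
- **(K)** all formulas $K_c\chi$ with $c\in A$ and $\chi$ epistemic.

APAL and APAL$^+$ satisfy (P). The quantifier for $B=A$ in GAL and CAL satisfies (K). We prove hardness for every adequate $\mathcal A$ at once.

Distance and connectedness refer to the union of the relations $\sim_c$. We use four standard facts.

- The truth of an epistemic formula of modal depth at most $\rho$ at $x$ depends only on the submodel within distance $\rho$ of $x$.
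- The truth of any formula at $x$ depends only on the connected component of $x$. This follows by induction on quantifier depth and then length.
- Bisimilar worlds satisfy the same epistemic formulas.
- Every quantifier-free formula is equivalent to an epistemic one [18].

**Tilings.** A *tile system* is a finite set $T$ with relations $\mathcal H,\mathcal V\subseteq T^2$. A *tiling* is a map $\tau$ into $T$ with $(\tau(i,j),\tau(i+1,j))\in\mathcal H$ and $(\tau(i,j),\tau(i,j+1))\in\mathcal V$. We use three known results.

- Existence of a tiling of $\mathbb N^2$ is $\Pi^0_1$-complete [7]. By compactness, it is equivalent to tileability of all finite squares, and to tileability of $\mathbb Z^2$.
- Given $t_*\in T$, existence of a *recurring* tiling of $\mathbb N^2$, one with $\tau(0,j)=t_*$ for infinitely many $j$, is $\Sigma^1_1$-complete [16].
- The systems that tile some torus $(\mathbb Z/n)^2$ are recursively inseparable from those that do not tile $\mathbb Z^2$ [15].

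**Labels and cells.** Each construction uses finitely many *labels*. Choose distinct atoms $p_1,\dots,p_n$, and let the $i$-th label be the Boolean formula $p_i\wedge\bigwedge_{j\ne i}\neg p_j$. Labels are thus mutually exclusive in every model. When we build a world with the $i$-th label, $p_i$ is its only true atom unless stated otherwise.

A *cell* is a $\sim_a$-class. A *cell formula* is a Boolean combination of formulas $K_a\chi$ with $\chi$ epistemic. Its truth value is constant on each cell. For a label $p$, the cell formula $\hat p:=L_ap$ says that the cell contains a $p$-world.

## 3. The reduction

In Sections 3–5, $A$ is finite and $\mathcal A$ is adequate. Fix $(T,\mathcal H,\mathcal V,t_*)$. The labels are the tiles, four ports $\mathsf N,\mathsf S,\mathsf E,\mathsf W$, and $h$ (hub), $f$ (flag), $o$ (origin) and $\kappa$ (first column). Put
$$\forall\varphi:=K_b(h\to\varphi),\qquad \exists\varphi:=L_b(h\wedge\varphi).$$

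### Moves

A *move* is a triple $\mu=(p,c,q)$ with $p,q\in\{\mathsf N,\mathsf S,\mathsf E,\mathsf W,o\}$ and $c\in A\setminus\{a\}$. It leads from a cell $X$ to a cell $Y$ if some $p$-world of $X$ is $\sim_c$-related to some $q$-world of $Y$. On cell formulas, the diamond for this relation is
$$\langle\mu\rangle\varphi:=L_a(p\wedge L_c(q\wedge\varphi)).$$
The move $\bar\mu=(q,c,p)$ gives the converse relation. Four moves are called *steps*:
$$u=(\mathsf N,b,\mathsf S),\quad d=\bar u,\quad r=(\mathsf E,b,\mathsf W),\quad l=\bar r .$$
Their displacements are $v(u)=(0,1)$, $v(d)=(0,-1)$, $v(r)=(1,0)$ and $v(l)=(-1,0)$. Every other move is *idle* and has displacement $0$.

For a word $\alpha=\mu_1\cdots\mu_n$, possibly empty, put $\langle\alpha\rangle=\langle\mu_1\rangle\cdots\langle\mu_n\rangle$, $\bar\alpha=\bar\mu_n\cdots\bar\mu_1$ and $v(\alpha)=\sum_i v(\mu_i)$.

### The formula

Let $G$ be the conjunction of:

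- **(G1)** $h\wedge\hat o\wedge\langle u\rangle\hat\kappa\wedge\bigvee_{t\in T}\hat t$;
- **(G2)** $\forall\langle\mu\rangle\hat h$, for each step $\mu$;
- **(G3)** $\forall\big(\hat\kappa\to(\neg\hat o\wedge\langle u\rangle\hat\kappa)\big)$;
- **(G4)** $\forall\Big(\hat t\to\big(\bigwedge_{t'\neq t}\neg\hat t'\wedge\langle r\rangle\bigvee_{(t,t')\in\mathcal H}\hat t'\wedge\langle u\rangle\bigvee_{(t,t')\in\mathcal V}\hat t'\big)\Big)$, for each $t\in T$.

For a cell formula $m$, let $\mathrm{Ax}(m)$ be the conjunction of:

- **(A1)** $\exists\langle\mu\rangle m\to\exists m$, for each move $\mu$;
- **(A2)** $\exists(\hat o\wedge m)\to m$;
- **(A3)** $\forall(\langle\alpha\rangle m\to\langle\beta\rangle m)$, for all words $\alpha,\beta$ of length at most 2 such that $\beta$ consists of steps and $v(\alpha)=v(\beta)$;
- **(A4)** $\big(\exists(\hat\kappa\wedge m)\wedge\forall(m\to\langle u\rangle m)\big)\to\exists(\hat t_*\wedge m)$.

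We will mark cells by deleting their flags, so $K_a\neg f$ serves as a variable for a set of cells. Let $\rho$ be the modal depth of $G\to\mathrm{Ax}(K_a\neg f)$, and write $K_A\varphi$ for $\bigwedge_{c\in A}K_c\varphi$. With $p$ ranging over all labels, define
$$
\begin{aligned}
\mathrm{Mark}&:=\Box\big(G\to\mathrm{Ax}(K_a\neg f)\big),\\
\mathrm{Priv}&:=\Big(\bigwedge_{c\ne a}K_bK_cf\Big)\wedge\Box\bigwedge_p(L_b\hat p\to\hat p),\\
\mathrm{Flag}&:=K_A^{\rho+1}\big(\hat f\wedge(f\to\mathrm{Priv})\big),\\
\mathrm{Split}&:=\neg\hat{\mathsf S}\wedge\langle uu\rangle\top,\\
\mathrm{Reach}&:=\forall\Big(\hat\kappa\to L_a\big(\mathsf N\wedge\langle!\,\mathsf N\vee\mathsf S\vee o\rangle\Diamond\mathrm{Split}\wedge\langle!\,\mathsf N\vee\mathsf S\rangle\neg\Diamond\mathrm{Split}\big)\Big),\\
\Phi&:=G\wedge\mathrm{Mark}\wedge\mathrm{Flag}\wedge\mathrm{Reach}.
\end{aligned}
$$
The formula $\Phi$ is computable from the tile system. It has no nested quantifiers, and its modal depth is bounded independently of $T$. We show that it is satisfiable iff there is a recurring tiling.

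## 4. From a tiling to a model

**Proposition 4.** *If there is a recurring tiling $\tau$, then $\Phi$ is satisfiable.*

*Proof.* Build $M$ with one cell for each $z\in\mathbb Z^2$. The cell contains one world $(z,p)$, with label $p$, for each of the following $p$:

- $h,f,\mathsf N,\mathsf S,\mathsf E,\mathsf W$;
- $o$, if $z=(0,0)$;
- $\kappa$, if $z=(0,j)$ with $j\ge1$;
- $\tau(z)$, if $z\in\mathbb N^2$.

All $h$-worlds form one $b$-class. The pairs $\{(z,\mathsf N),(z+(0,1),\mathsf S)\}$ and $\{(z,\mathsf E),(z+(1,0),\mathsf W)\}$ are $b$-classes. All remaining classes of agents other than $a$ are singletons. Let $s=((0,0),h)$.

A step $\mu$ leads from $z$ exactly to $z+v(\mu)$, and an idle move can lead from $z$ only to $z$. Clearly $G$ holds at $s$. So does Flag, because every cell has a flag, and a flag's $c$-class is a singleton for $c\neq a$.

*Mark.* Take any submodel that contains $s$ and satisfies $G$ there. By (G2) and induction on the distance from $(0,0)$, it contains all $h$-worlds and all ports. By (G1), (G3), (G4) and induction, it contains the $o$-world, all $\kappa$-worlds and all tile worlds. So only flags are missing, and $K_a\neg f$ defines some subset of $\mathbb Z^2$.

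The formulas (A1)–(A4) hold for every such subset. (A1) holds because every cell has an $h$-world, and (A2) because the origin is unique. (A3) follows from the description of the moves. (A4) holds because $\tau$ is recurring.

*Reach.* Let $j\geq1$ and $x=((0,j),\mathsf N)$. In $M|(\mathsf N\vee\mathsf S\vee o)$, the formula $\langle d^j\rangle\hat o$ holds exactly in the cell $(0,j)$. The announcement
$$K_b\neg(\mathsf S\wedge\langle d^j\rangle\hat o)$$
is available under both (P) and (K). It deletes just $((0,j),\mathsf S)$ and $((0,j-1),\mathsf N)$, and so makes Split true at $x$.

In $M|(\mathsf N\vee\mathsf S)$, every $a$-class and every $b$-class consists of one $\mathsf N$-world and one $\mathsf S$-world. Having the same label is therefore a bisimulation. Any announcement keeps all $\mathsf S$-worlds or none, and in both cases Split is false. ∎

## 5. From a model to a tiling

Suppose $M,s\models\Phi$. A *hub cell* is a cell containing an $h$-world that is $\sim_b$-related to $s$. At $s$, the operators $\forall$ and $\exists$ applied to cell formulas quantify over the hub cells. The cell of $s$ is a hub cell. Let $R$ be the set of cells reachable from hub cells by words of moves.

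Let $\mathcal E$ be the set of cell formulas built from $\bot$ and the $\hat p$ by $\wedge$, $\vee$ and the $\langle\mu\rangle$. The negation of any member of $\mathcal E$ is equivalent to a positive formula.

**Lemma 5 (marking).** *$M,s\models\mathrm{Ax}(\varphi)$ for every $\varphi\in\mathcal E$.*

*Proof.* Let $M'=M|\neg(f\wedge\varphi)$, which contains $s$. We first show
$$M',s\models G\to\mathrm{Ax}(K_a\neg f).\tag{1}$$
Under (P), this is an instance of Mark.

Under (K), we use the following claim.

> If $x$ is an $f$-world within distance $\rho+1$ of $s$, and $y\sim_bx$, then every member of $\mathcal E$ true at $y$ is true at $x$.

Priv holds at $x$, and it suffices to treat the formulas $\hat p$ and $\langle\mu\rangle\psi$. For $\hat p$, apply Priv with the trivial announcement. For $\mu=(p,c,q)$, put $\chi=L_c(q\wedge\psi)$ and announce $K_c(f\vee\chi)$. Both $x$ and $y$ satisfy $K_cf$, so they survive. A $p$-world survives iff it satisfies $\chi$, because it is not an $f$-world and $\chi$ is constant on $c$-classes. Hence, at $x$ and at $y$, $\hat p$ holds afterwards iff $\langle\mu\rangle\psi$ held before. Priv now gives the claim.

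Next, the announcements $\neg(f\wedge\varphi)$ and $K_b\neg(f\wedge\varphi)$ agree at every world $x$ within distance $\rho$ of $s$. Indeed, suppose $x\sim_by$ and $y\models f\wedge\varphi$. Then $x\models f$ by Priv at $y$, and $x\models\varphi$ by the claim. So the two restricted models coincide within distance $\rho$ of $s$. Mark applies to the second announcement, and (1) follows.

Finally, the operators $\forall$, $\exists$ and $\langle\mu\rangle$, and the formulas $\hat p$ with $p\ne f$, inspect only worlds that are not flags. All those worlds survive in $M'$, so $M',s\models G$. By (1), $M',s\models\mathrm{Ax}(K_a\neg f)$. Here $K_a\neg f$ is evaluated only within distance $\rho$ of $s$, where every cell of $M$ has a flag. In such a cell, $K_a\neg f$ holds in $M'$ iff $\varphi$ holds in $M$. Thus $M,s\models\mathrm{Ax}(\varphi)$. ∎

**Lemma 6.** *Let $\varphi,\psi\in\mathcal E$.*

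1. *If $\varphi$ holds in some cell of $R$, it holds in some hub cell.*
2. *If $v(\alpha)=0$ and $\varphi\wedge\langle\alpha\rangle\psi$ holds in some cell of $R$, then $\varphi\wedge\psi$ holds in some hub cell.*

*Proof.* (1) We have $s\models\exists\langle\mu_1\rangle\cdots\langle\mu_n\rangle\varphi$ for some moves. Apply (A1) $n$ times.

(2) Call a word $\eta$ *good* if $\varphi\wedge\langle\eta\rangle\psi$ holds somewhere in $R$. Suppose $\gamma\alpha'\delta$ is good and $(\alpha',\beta)$ is a pair as in (A3). Then
$$\langle\bar\gamma\rangle\varphi\wedge\langle\alpha'\rangle\langle\delta\rangle\psi$$
holds somewhere in $R$, and hence in a hub cell. By (A3), that cell satisfies $\langle\bar\gamma\rangle\varphi\wedge\langle\beta\delta\rangle\psi$. So $\gamma\beta\delta$ is good.

In a good word we may therefore delete an idle move, swap adjacent steps, or cancel adjacent opposite steps. These operations reduce $\alpha$ to the empty word. Now apply (1). ∎

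Say that $\varphi\in\mathcal E$ *occurs at* $z\in\mathbb Z^2$ if $s\models\langle\alpha\rangle\varphi$ for some word $\alpha$ with $v(\alpha)=z$.

**Lemma 7.** *Let $\varphi,\psi\in\mathcal E$.*

1. *$\varphi$ occurs at $z$ iff some hub cell satisfies $\varphi\wedge\langle\alpha\rangle\hat o$ for some $\alpha$ with $v(\alpha)=-z$.*
2. *If $\varphi$ occurs at $z$ and $s\models\forall(\varphi\to\langle\mu\rangle\psi)$, then $\psi$ occurs at $z+v(\mu)$.*
3. *If $\varphi$ and $\psi$ both occur at $z$, then some hub cell satisfies $\varphi\wedge\psi$.*

*Proof.* (1) If $s\models\langle\gamma\rangle\varphi$, then $\varphi\wedge\langle\bar\gamma\rangle\hat o$ holds somewhere in $R$, and Lemma 6(1) applies. Conversely, let a hub cell satisfy $\varphi\wedge\langle\alpha\rangle\hat o$. Then $\hat o\wedge\langle\bar\alpha\rangle\varphi$ holds somewhere in $R$, and hence in a hub cell. By (A2), $s\models\langle\bar\alpha\rangle\varphi$.

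(2) By both directions of (1), $\langle\mu\rangle\psi$ occurs at $z$.

(3) Let $s\models\langle\alpha\rangle\varphi\wedge\langle\beta\rangle\psi$ with $v(\alpha)=v(\beta)$. Then $\varphi\wedge\langle\bar\alpha\beta\rangle\psi$ holds somewhere in $R$. Apply Lemma 6(2). ∎

The next lemma replaces common knowledge.

**Lemma 8 (reachability).** *Every hub cell satisfying $\hat\kappa$ satisfies $\langle\alpha\rangle\hat o$ for some word $\alpha$ with $v(\alpha)\in\{0\}\times\mathbb Z$.*

*Proof.* By Reach, the cell contains a world $x$ at which $\Diamond\mathrm{Split}$ is true in $C=M|(\mathsf N\vee\mathsf S\vee o)$ and false in $M|(\mathsf N\vee\mathsf S)$. So the connected components of $x$ in these two models differ. Hence $C$ contains a finite path from $x$ to an $o$-world.

An $a$-link on this path stays inside a cell. Every other link is a move $(p,c,q)$ with $p,q\in\{\mathsf N,\mathsf S,o\}$. Such a move is $u$, $d$ or idle. ∎

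**Proposition 9.** *There is a recurring tiling.*

*Proof.* By (G4) and Lemma 7(3), at most one formula $\hat t$ with $t\in T$ occurs at each point. By (G1), one occurs at $(0,0)$. If $\hat t$ occurs at $z$, then (G4) and Lemma 7(2) give matching tiles occurring at $z+(1,0)$ and $z+(0,1)$. So the tiles occurring at points of $\mathbb N^2$ form a tiling $\tau$.

The formula $\hat\kappa$ does not occur at any $(0,j)$ with $j\le0$. Otherwise, by (G3) and Lemma 7(2), it would occur at $(0,0)$, as $\hat o$ does. This contradicts (G3) by Lemma 7(3).

Define members of $\mathcal E$ by
$$\lambda_0:=\hat\kappa,\qquad\lambda_{k+1}:=\hat\kappa\wedge\langle d\rangle\lambda_k .$$
By induction, $\lambda_{k+1}\to\lambda_k$ and $\lambda_k\to\langle d^k\rangle\hat\kappa$ are valid. By (G3), every hub cell satisfies $\lambda_k\to\langle u\rangle\lambda_{k+1}$. This gives $s\models\forall(\lambda_k\to\langle u\rangle\lambda_k)$. With (G1) and Lemma 6(1), it also gives $s\models\exists\lambda_k$ for all $k$, by induction.

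Fix $k$. By (A4), some hub cell satisfies $\hat t_*\wedge\lambda_k$. By Lemmas 8 and 7(1), this formula occurs at some point $(0,j)$. Then $\hat\kappa$ occurs at $(0,j-k)$, so $j>k$, and $\tau(0,j)=t_*$. As $k$ was arbitrary, $\tau$ is recurring. ∎

Propositions 4 and 9 prove $\Sigma^1_1$-hardness in Theorem 1 for finite $A$.

## 6. The upper bound

For a finite sequence $\sigma$ of formulas, let $M^\sigma$ be the result of announcing them in order. Given $M,s$, choose a countable set $Z\ni s$ of worlds that is closed under witnesses: whenever $x\in Z$ and $M^\sigma,x\not\models K_c\psi$, there is $y\in Z$ in $M^\sigma$ with $y\sim_cx$ and $M^\sigma,y\not\models\psi$. This is possible because there are countably many triples $(\sigma,c,\psi)$.

For all $\sigma$, restricting $M^\sigma$ to $Z$ preserves the truth of every formula at the remaining worlds. The proof is by induction on quantifier depth and then length. The case of $K_c$ uses the witnesses. The case $[!\chi]\psi$ uses the hypothesis for $(\sigma,\chi)$ and for $(\sigma\chi,\psi)$. Each quantifier clause refers only to formulas of smaller quantifier depth. So every satisfiable formula has a countable model.

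It follows that $\varphi$ is satisfiable iff there exist a model on a subset of $\mathbb N$, sets $W_\sigma$, and a predicate $\mathrm{Tr}(\sigma,x,\psi)$ such that:

- $W_\varepsilon$ is the domain, and $W_{\sigma\chi}=\{x\in W_\sigma:\mathrm{Tr}(\sigma,x,\chi)\}$;
- $\mathrm{Tr}$ obeys the semantic clauses on these domains;
- $\mathrm{Tr}(\varepsilon,x,\varphi)$ holds for some world $x$.

The same induction shows that any such $\mathrm{Tr}$ agrees with truth. The conditions are arithmetical for each of our logics, so satisfiability is $\Sigma^1_1$. This completes Theorem 1 for finite $A$.

## 7. APAL with infinitely many agents

The setting of [10] allows $A$ to be countably infinite. The upper bound is unchanged. Lemma 8 needs a new proof, because the path could use agents that the formula does not mention. We neutralise those agents with nested quantifiers. This section concerns APAL only.

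### The modified formula

Use only moves $(p,b,q)$, and replace Flag by $K_{\{a,b\}}^{\rho}\hat f$. Add four labels $e_i$, $i\in\mathbb Z/4$, called colours. Add the following conjuncts, for both choices of $(p,q)$ with $\{p,q\}=\{\mathsf N,\mathsf S\}$:

- **(I1)** $\forall\bigvee_i\big(\hat e_i\wedge\bigwedge_{j\ne i}\neg\hat e_j\wedge\langle u\rangle\hat e_{i+1}\wedge\langle d\rangle\hat e_{i-1}\big)$;
- **(I2)** $\forall\big(\hat\kappa\to\langle d\rangle(\hat\kappa\vee\hat o)\big)$;
- **(I3)** $\forall K_a\big(p\to(K_b(p\vee q)\wedge L_bq)\big)$;
- **(I4)** $\forall\Box\big(\forall\sigma_n\to\Box(\hat p\to\forall\hat p)\big)$ for $n=1,2,3$, where

$$
\begin{aligned}
\sigma_1&:=\hat p\wedge K_a(h\vee K_bp),\\
\sigma_2&:=\hat p\wedge\hat q\wedge K_a(h\vee K_bp\vee K_bq),\\
\sigma_3&:=\hat p\wedge K_a\big(h\vee(p\wedge L_bK_aq)\big).
\end{aligned}
$$

Given a recurring tiling, take the model of Section 4 and add a world labelled $e_{j\bmod 4}$ to each cell $(i,j)$. The new worlds do not affect $G$ or Ax, so the earlier verification stands. (I1)–(I3) are clear.

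For (I4), consider a submodel satisfying $\forall\sigma_n$ at an $h$-world. The component of that world consists of the surviving $h$-worlds with disjoint, identical attachments:

- for $n=1$, a $p$-world;
- for $n=2$, a $p$-world and a $q$-world;
- for $n=3$, a $p$-world and its $b$-neighbour, which is alone in its cell.

Automorphisms of the component permute its $p$-worlds transitively. A further announcement therefore keeps all of them or none, which proves (I4).

### The converse

Let $M,s$ satisfy the modified formula. In APAL, $\neg(f\wedge\varphi)$ can be announced for every cell formula $\varphi$. So Lemmas 5 and 6(1) hold for all cell formulas. In particular, **a cell formula true in all hub cells is true throughout $R$**. This applies to $\hat h$ and to the bodies of (G2), (G3), (A3) and (I1)–(I3).

Put $\pi_0=\hat e_0\vee\hat e_2$ and $\pi_1=\neg\pi_0$. These give the *parity* of a cell. The following hold for $X\in R$.

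- $X$ contains $h$-, $\mathsf N$- and $\mathsf S$-worlds. If $X\models\lambda_k$, it contains no $o$-world.
- An idle move from $X$ leads to a cell satisfying the same cell formulas, by (A3).
- If a step $\mu$ leads from $X$ to $Y$ and $X\models\langle\mu\rangle\varphi$ for a cell formula $\varphi$, then $Y\models\langle\bar\mu\mu\rangle\varphi$. Hence $Y\models\varphi$ by (A3).
- Consequently, if $X\models\lambda_{k+1}$, all its $u$- and $d$-successors satisfy $\lambda_k$ and have the opposite parity.

**Lemma 10.** *Let $\{p,q\}=\{\mathsf N,\mathsf S\}$. Let $F,F'$ be mutually exclusive cell formulas such that $F$ implies $\hat h\wedge\hat p\wedge\hat q$ and, for some $k$ and $i$,*
$$F\leftrightarrow(\lambda_{k+1}\wedge\pi_i)\quad\text{and}\quad F'\leftrightarrow(\lambda_k\wedge\neg\pi_i)\quad\text{hold throughout }R.$$
*Let $\Theta$ be one of:*

1. *an epistemic formula that is false in $M$ wherever $h\vee F\vee(q\wedge F')$ holds;*
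2. *$q\wedge F$;*
3. *$q\wedge F'$.*

*Let $\theta$ be an atom, or $L_c\Theta$ for some agent $c$. Then $\theta$ has the same truth value at all $p$-worlds of hub cells satisfying $F$.*

*Proof.* Let $D$ be $\hat e_0\vee\hat e_1$ or its negation. Going up from a hub cell satisfying $\lambda_{k+1}$, we meet cells of $R$ of all four colours that satisfy $\lambda_{k+1}$. So both $F\wedge D$ and $F\wedge\neg D$ hold in some hub cell. Consider the announcement
$$\chi:=\Theta\vee(F\wedge h)\vee\Big(F\wedge p\wedge\neg\big(D\wedge\theta\wedge L_a(p\wedge\neg\theta)\big)\Big).$$
The surviving $h$-worlds are exactly those in $F$-cells, and each $F$-cell keeps a $p$-world.

Let $X$ be a hub $F$-cell. By (I3), the $b$-class of any $p$- or $q$-world of $X$ consists of $p$- and $q$-worlds and contains both kinds. Those with the opposite label lie in $F'$-cells. After the announcement:

- In case 1, $X$ keeps only $h$- and $p$-worlds, and the $q$-worlds of $F'$-cells are deleted.
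- In case 2, $X$ keeps exactly the labels $h,p,q$, and the $F'$-cells are deleted.
- In case 3, $X$ keeps only $h$- and $p$-worlds, and the $F'$-cells keep exactly their $q$-worlds.

So in case $n$, every remaining hub cell satisfies $\sigma_n$ in $M|\chi$.

All $\Theta$-worlds survive. In $M|\chi$ they are defined by $\neg\hat h$ in case 1, and by $q$ in the other cases. Hence some epistemic $\theta'$ defines in $M|\chi$ the surviving worlds that satisfied $\theta$ in $M$.

Suppose a hub $(F\wedge\neg D)$-cell contains a $(p\wedge\theta)$-world. Apply (I4) at an $h$-world of this cell that is $\sim_b$-related to $s$, announcing $\chi$ and then $p\to\theta'$. It follows that every hub $F$-cell has a $(p\wedge\theta)$-world that survives $\chi$. By the definition of $\chi$, $\theta$ then holds at *all* $p$-worlds of hub $(F\wedge D)$-cells.

Such worlds exist, so exchanging $D$ and $\neg D$ gives the same conclusion for the other hub $F$-cells. Either choice of $D$ was allowed. Thus if $\theta$ holds at one of the worlds in question, it holds at all of them. ∎

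Let $C=M|(\mathsf N\vee\mathsf S\vee o)$. For epistemic $\psi$, let $\psi^*$ be an epistemic formula equivalent to $\langle!\,\mathsf N\vee\mathsf S\vee o\rangle\psi$. Say that $\psi$ is *settled at $k$* if, on the $\mathsf N$- and $\mathsf S$-worlds in cells of $R$ satisfying $\lambda_k$, the truth of $\psi^*$ depends only on the label and the parity.

It suffices to check this on hub cells, since for fixed truth values the condition is a cell formula. A formula settled at $k$ is also settled at every larger number.

**Lemma 11.** *Every epistemic formula is settled at some $k$.*

*Proof.* We use induction on the formula. Atoms are settled at 1, by Lemma 10 with
$$F=\lambda_1\wedge\pi_i\wedge\hat h\wedge\hat{\mathsf N}\wedge\hat{\mathsf S},\qquad F'=\lambda_0\wedge\neg\pi_i,\qquad\Theta=\bot.$$
The Boolean cases are immediate.

Let $\psi$ be settled at $k$. The facts listed before Lemma 10 show that $L_a\psi$ is settled at $k$. Together with (I3), they show that $L_b\psi$ is settled at $k+1$.

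Now let $c\notin\{a,b\}$. On worlds of $C$, $(L_c\psi)^*$ is equivalent to $L_c\psi^*$. Let $J$ be the cell formula saying that $\psi^*$ takes, on all $\mathsf N$- and $\mathsf S$-worlds of the cell, the settled value for their label and parity. Fix $i$ and $\{p,q\}=\{\mathsf N,\mathsf S\}$, and put
$$F=\lambda_{k+1}\wedge\pi_i\wedge\hat h\wedge\hat p\wedge\hat q\wedge\neg\hat o\wedge J,\qquad F'=\lambda_k\wedge\neg\pi_i\wedge J.$$
These satisfy the hypotheses of Lemma 10.

Split the extension of $\psi^*$ into four parts: its intersections with $p\wedge F$, with $q\wedge F$ and with $q\wedge F'$, and the remainder. By $J$, each of the first three parts is either empty or the whole of the corresponding set.

For each part $\Theta$, the formula $L_c\Theta$ is constant on the $p$-worlds of hub $F$-cells. This is trivial for an empty part. Otherwise it follows from reflexivity for the first part, and from cases 2, 3 and 1 of Lemma 10 for the others. Taking the disjunction, $L_c\psi$ is settled at $k+1$. ∎

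We can now reprove Lemma 8. Let $X$ be a hub cell satisfying $\hat\kappa$. By Reach, some announcement $\psi$ in $C$ makes Split true in $X$. So $\psi^*$ is false at the $\mathsf S$-worlds of $X$, and true at an $\mathsf S$-world of some $uu$-successor $Y$ of $X$.

Let $\psi$ be settled at $k$. If $X\models\lambda_{k+2}$, then $X$ and $Y$ both satisfy $\lambda_k$ and have the same parity, a contradiction. So $X\models\hat\kappa\wedge\neg\lambda_{k+2}$. By (I2) and induction on $n$,
$$(\hat\kappa\wedge\neg\lambda_n)\to\bigvee_{1\le j\le n}\langle d^j\rangle\hat o$$
holds throughout $R$. This gives Lemma 8. The rest of Section 5 is unchanged, and Theorem 1 is proved. ∎

## 8. Boolean announcements: proof of Theorem 2

Satisfiability is $\Pi^0_1$ by the finitary axiomatisation in [9]. For hardness we encode tilings of $\mathbb N^2$.

There are four *name labels* $X_0,X_1,Y_0,Y_1$. For a name label $p$, let $p'$ be the other one with the same letter. The *relation labels* are the tiles and one label $\ell_p$ for each name label $p$. With the first conjunction ranging over all labels, put
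$$\mathrm{Live}:=\bigwedge_p\hat p,\qquad\blacksquare\varphi:=\Box(\mathrm{Live}\to\varphi),\qquad\blacklozenge\varphi:=\Diamond(\mathrm{Live}\wedge\varphi),$$
$$\mathrm{Rel}(\ell,p,q):=\blacksquare L_b(\ell\wedge\hat p\wedge\hat q).$$
Let $\Psi$ be the conjunction of the following, for all name labels $p$ and all $i,j\in\{0,1\}$:

- **(B1)** Live, the negations of all labels, and $K_b(\ell_p\to\hat p')$;
- **(B2)** $\blacksquare\big(K_b(\ell_p\to\hat p')\to\blacklozenge\mathrm{Rel}(\ell_p,p,p')\big)$;
- **(B3)** $\blacksquare\blacklozenge\bigvee_{t\in T}\mathrm{Rel}(t,X_i,Y_j)$;
- **(B4)** $\blacksquare\neg\big(\mathrm{Rel}(\ell_{X_i},X_i,X_i')\wedge\mathrm{Rel}(t,X_i,Y_j)\wedge\mathrm{Rel}(t',X_i',Y_j)\big)$, for $(t,t')\notin\mathcal H$;
- **(B5)** $\blacksquare\neg\big(\mathrm{Rel}(\ell_{Y_j},Y_j,Y_j')\wedge\mathrm{Rel}(t,X_i,Y_j)\wedge\mathrm{Rel}(t',X_i,Y_j')\big)$, for $(t,t')\notin\mathcal V$.

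### A tiling gives a model

Let $\tau$ tile $\mathbb N^2$, and take fresh atoms $z_0,z_1,\dots$. A *$(p,n)$-world* satisfies just $z_n$ and the atom of the name label $p$. The *facts* are all tuples
$$(\ell_p;\,p,n;\,p',n+1)\qquad\text{and}\qquad(\tau(m,n);\,X_i,m;\,Y_j,n).$$

For each fact $(\ell;p,m;q,n)$, create a cell with three worlds: an $\ell$-world, a $(p,m)$-world and a $(q,n)$-world. Create one more cell containing a world $s$ with no true atoms, one world for each relation label, and a $(p,n)$-world for all $p,n$. The $b$-class of $s$ consists of $s$ and the relation-labelled worlds of the fact cells. All other classes of agents other than $a$ are singletons.

Boolean announcements treat worlds with equal valuations alike. So a Boolean announcement that keeps $s$ and preserves Live keeps all relation-labelled worlds. For each name label $p$, it keeps the $(p,n)$-worlds for $n$ in some nonempty set $I_p$. A further announcement can reduce each $I_p$ to any one of its elements. Hence, for the triples used in $\Psi$, $\mathrm{Rel}(\ell,p,q)$ holds at $s$ iff $(\ell;p,m;q,n)$ is a fact for all $m\in I_p$ and $n\in I_q$.

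(B1) is clear. The premise of (B2) says that $I_{p'}$ contains every $n+1$, so we can reduce to singletons $\{n\}$ and $\{n+1\}$. (B3) also follows by reducing to singletons. (B4) and (B5) hold because $\tau$ is a tiling.

### A model gives a tiling

Let $M,s\models\Psi$. For a label $p$, a *$p$-set* is a Boolean formula $U$ that implies $p$ and satisfies $s\models L_aU$. To *shrink* it is to replace it by a $p$-set that implies it. A triple $(W,U,V)$ of an $\ell$-set, a $p$-set and a $q$-set is *forced* if
$$M,s\models L_b(W'\wedge L_aU'\wedge L_aV')$$
for all shrinkings $W',U',V'$. Forced triples stay forced under shrinking.

Call a Boolean formula $\chi$ *live* if $s\models\langle!\chi\rangle\mathrm{Live}$. Its *components* $\chi\wedge p$ are then $p$-sets. Labels are mutually exclusive and false at $s$, so the components of a live formula can be chosen, and shrunk, independently. Successive Boolean announcements amount to their conjunction. Therefore, for live $\chi$,
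$$M|\chi,s\models\mathrm{Rel}(\ell,p,q)\iff(\chi\wedge\ell,\ \chi\wedge p,\ \chi\wedge q)\text{ is forced}.\tag{2}$$

Fix $n$. We maintain an $\ell$-set $W_\ell$ for each relation label, initially $\ell$ itself. For $k\le n$ we choose an $X_{k\bmod2}$-set $U_k$ and a $Y_{k\bmod2}$-set $V_k$, shrinking earlier choices as we go.

Start with $U_0=X_0$. Given $U_k$, with label $p$, take a live $\chi$ whose components are $U_k$, the $W_\ell$, and the other name labels themselves. It deletes no $p'$-world, so $K_b(\ell_p\to\hat p')$ remains true. By (B2) and (2), we can shrink $U_k$ and the $W_\ell$, and choose $U_{k+1}$, so that $(W_{\ell_p},U_k,U_{k+1})$ is forced. Construct the $V_k$ in the same way.

Next treat each pair $k,m\le n$ in turn. By (B3) and (2), we can shrink the current sets so that $(W_t,U_k,V_m)$ is forced for some tile $t$. Put $\tau(k,m)=t$.

After these finitely many stages, all the triples are still forced. Apply (B4) to a live formula with components $W_\ell$, $U_k$, $U_{k+1}$ and $V_m$. By (2), this gives $(\tau(k,m),\tau(k+1,m))\in\mathcal H$. Likewise, (B5) gives the vertical constraints. So every finite square can be tiled, and hence so can $\mathbb N^2$. ∎

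## 9. Finite models: proof of Theorem 3

Finite satisfiability is r.e. for each of the five logics. In a finite model the atoms have only finitely many distinct extensions, so the relevant part of the valuation has a finite description. In each submodel, the sets definable by Boolean, positive or epistemic formulas can be computed by closing finitely many sets under the corresponding operations. So every quantifier can be evaluated effectively.

It therefore suffices to show that finite satisfiability is undecidable. By the inseparability theorem [15], it is enough to compute from a tile system a formula that has a finite model if the system tiles a torus, and has no model if the system does not tile $\mathbb N^2$.

For APAL, GAL, CAL and APAL$^+$, take $\Phi$ and omit Reach, (A4), (G3) and the conjunct $\langle u\rangle\hat\kappa$ of (G1). Given a tiling of $(\mathbb Z/n)^2$, carry out the construction of Proposition 4 on that torus, with a tile in every cell and no $\kappa$-worlds. The same verification gives a finite model. Conversely, Lemmas 5–7 and the first paragraph of Proposition 9 apply to the shortened formula, so any model yields a tiling of $\mathbb N^2$.

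For BAPAL, take $\Psi$. Given a tiling of $(\mathbb Z/n)^2$, the construction in Section 8 with indices in $\mathbb Z/n$ gives a finite model. Any model of $\Psi$ yields a tiling of $\mathbb N^2$, as shown there. ∎
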